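\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\md{{\mathcal D}}
\def\mf{{\mathcal F}}
\def\eps{\varepsilon}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title[A self-attracting walk]{The rough fractional Brownian motion as the
universal limit of a self-attracting walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a nearest-neighbour walk on $\Z$ which is pulled towards a weighted
average of its own past positions. When the weights have a log-convex tail
equivalent to a multiple of $k^{-H-1/2}$, with $0<H<\frac12$, we prove that a
single such walk converges to the fractional Brownian motion of index $H$, and that
it satisfies a local limit theorem. The attraction is nonlinear and of arbitrary
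strength. No parameter has to be tuned: the shape of the attraction only changes a
multiplicative constant in the limit.
\end{abstract}
\maketitle

\section{Introduction}

The fractional Brownian motion $B_H$, $0<H<1$, is the centered continuous Gaussian
process with $B_H(0)=0$ and $E[(B_H(t)-B_H(s))^2]=|t-s|^{2H}$. In the rough case
$H<\frac12$, the covariances $\rho(k)$ of its unit increments are negative for
$k\geq1$, and they cancel the variance exactly:
\begin{equation}\label{comp}
\rho(0)+2\sum_{k\geq1}\rho(k)=0 .
\end{equation}
A discrete model of $B_H$ has to produce this cancellation. If it misses it by any
amount, its variance grows linearly.

The usual constructions put \eqref{comp} in by hand. One may filter independent
variables with coefficients of sum zero \cite{Dav}. Enriquez \cite{Enr} averages a
large number of correlated walks, in which every second step undoes the previous
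one. Durieu and Wang \cite{DW} obtain a single walk with steps $\pm1$ by alternating
the signs inside the classes of a hidden random partition. These models are linear
in some family of independent variables. A nonlinear example is due to Garban
\cite{Gar}. It is an integer-valued Gibbs chain with unbounded steps, treated at
high temperature and for particular couplings.

For $H>\frac12$ there is a more direct construction. Hammond and Sheffield \cite{HS}
consider a walk with steps $\eps_n=\pm1$, where the conditional mean of $\eps_n$
given the past is $\sum_k a_k\eps_{n-k}$. They obtain $B_H$ when the $a_k$ are
nonnegative, have a power tail and sum to exactly $1$ (see also \cite{Nak}). No
linear rule of this kind can reach $H<\frac12$. Indeed it requires
$\sum|a_k|\leq1$, and then, in a stationary regime, the sum of $n$ innovations has at
most twice the $L^2$ norm of the sum of $n$ steps. So the walk is at least diffusive
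unless the innovations vanish. It is natural to ask whether a nonlinear rule can
succeed, and whether the rough fractional Brownian motion attracts a whole class of
such rules.

We answer both questions positively. Our walk compares its position with an average
of its past positions, and tends to step towards this average:
\begin{equation}\label{rule}
P(S_{n+1}=S_n+1\mid\text{past})=p(x_n),\qquad x_n=S_n-\sum_{k\geq1}w_kS_{n-k},
\end{equation}
where $p$ is decreasing. One can take for instance $w_k$ proportional to
$k^{-H-3/2}$ and $p(x)=1/(1+e^{bx})$, with any $b>0$. Theorem 1 states that the
increments of $S$, observed over a time $N$ far from the starting time and divided by
$N^H$, converge to a positive multiple of $B_H$. Theorem 2 is the corresponding local
limit theorem, and Corollary 1 gives a version of the walk with stationary
increments. Thus \eqref{comp} is produced by the dynamics itself. To our knowledge,
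this is the first universality theorem for the rough fractional Brownian motion among
walks with nonlinear feedback.

In terms of the steps, $x_n=\sum_kW_k\eps_{n-k}$ with $W_k$ of order $k^{-H-1/2}$,
which is not summable. Changing the remote past can therefore move $p(x_n)$ over its
whole range. This excludes the contraction arguments used for nonlinear Hawkes
processes \cite{BM,Zhu}, and the criteria on variations used for chains of infinite
order \cite{JO}. Some related walks have been studied. In \cite{CMVW} the walker
interacts with the barycentre of its whole path, and in \cite{BR} it jumps back to
previously visited sites.

The proof shows that the sums of the $x_n$ over long consecutive blocks are almost
independent. The past acts on a block as a weak and slowly varying force. We prove
that the walk answers such a force by a shift which, to first order, is deterministic
and does not depend on $p$. The upper bound on the shift comes from a comparison
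principle, in the spirit of those known for Volterra equations \cite{CF}. The lower
bound comes from an exact identity, obtained by reversing one step. It is a discrete
integration by parts, and its use recalls the change of measure behind the Einstein
relation in \cite{LR}.

Section 2 contains these two tools, and Section 3 the limit theorems. The last
section explains how to run the walk with little memory.

\section{The attracted random walk}

\subsection{Definition and first properties}

We fix $H\in\,]0,\frac12[$ and set $\gamma=H+\frac12$. The model has two ingredients.

\smallskip
(M) The \emph{memory} is a probability $(w_k)_{k\geq1}$ whose tails
$W_k=\sum_{i>k}w_i$, $k\geq0$, satisfy $W_k^2\leq W_{k-1}W_{k+1}$ for $k\geq1$, and
$W_k\sim\kappa k^{-\gamma}$ for some $\kappa>0$.

\smallskip
(R) The \emph{response} is $p(x)=\frac12-\int_0^xq$, where $q$ is even and positive,
$\int_\R q\leq1$, and $\log q$ is Lipschitz with some constant $K>0$.

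\smallskip
Every mixture of geometric laws has a log-convex tail, so (M) covers
$w_k\propto k^{-1-\gamma}$ and $W_k=(1+k/\tau)^{-\gamma}$ for any $\tau>0$. Under (R) we have
$p(-x)=1-p(x)$ and $p(x)\geq\int_x^\infty q\geq q(x)/K$. Hence $q$ is bounded and
$\log p$ is $K$-Lipschitz.

We write $A\lesssim B$ when $A\leq\text{const}\cdot B$. The constant may depend on $w$,
$p$ and the exponents in use, but never on times or forces. The $L^r$ norm is
$\|\cdot\|_r$. For a sequence $G$ indexed by $\Z$ and bounded on the negative
integers, we put $\md G_n=G_n-\sum_kw_kG_{n-k}$. If $G$ vanishes for $n\leq0$, then
\begin{equation}\label{conv}
\md G_n=\sum_{i=1}^nW_{n-i}(G_i-G_{i-1}).
\end{equation}

\begin{defi}
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and let
$f=(f_n)_{n\geq0}$ be a real sequence. The attracted walk $S^f$ with force $f$ is
defined by $S^f_n=0$ for $n\leq0$ and, for $n\geq0$,
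$$x_n=\md S^f_n-f_n,\qquad
\eps_{n+1}=S^f_{n+1}-S^f_n=\begin{cases}+1&\text{if }U_{n+1}\leq p(x_n),\\
-1&\text{otherwise.}\end{cases}$$
We call $x_n$ the gap, and set $x_n=0$ for $n<0$. The walk without force is $S=S^0$.
\end{defi}

Let $\mf_n=\sigma(\eps_1,\dots,\eps_n)$. For $e=\pm1$ we have
$P(\eps_{n+1}=e\mid\mf_n)=p(ex_n)$. Walks with different forces are built from the same
variables $U_n$.

We first invert $\md$. The sign of the coefficients below is a classical result of
Kaluza \cite{Kal}.

\begin{prop}\label{inv}
Define $(\beta_k)_{k\geq1}$ by $(1-\sum\beta_kz^k)\sum W_kz^k=1$. Then $\beta$ is a
probability, $0<\beta_1<1$, and
$$b_n:=\sum_{k>n}\beta_k\sim b\,n^{\gamma-1},\qquad
b=\frac1{\kappa\,\Gamma(\gamma)\Gamma(1-\gamma)}.$$
Every sequence $y$ vanishing for $n\leq0$ equals $\md G$ for a unique $G$ vanishing for
$n\leq0$. With $\Sigma_n=\sum_{i\leq n}y_i$,
\begin{equation}\label{inverse}
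G_n-G_{n-1}=y_n-\sum_k\beta_ky_{n-k},\qquad G_n=\sum_k\beta_k(\Sigma_n-\Sigma_{n-k}).
\end{equation}
\end{prop}

Proof: We have $\beta_1=W_1>0$. Also $W_1<1$, since otherwise log-convexity would give
$W\equiv1$. From $W_n=\sum_{k\leq n}\beta_kW_{n-k}$, $n\geq1$, we get
$$\beta_{n+1}W_n=\sum_{k=1}^n\beta_k(W_{n+1}W_{n-k}-W_nW_{n+1-k}).$$
The brackets are nonnegative by log-convexity, so $\beta_k\geq0$ by induction. The sum
of the $\beta_k$ is $1$ because $\sum W_k=\infty$. As $z\uparrow1$,
$$\sum b_nz^n=\frac1{(1-z)\sum W_kz^k}\sim\frac{(1-z)^{-\gamma}}{\kappa\,\Gamma(1-\gamma)}.$$
The Tauberian theorem for monotone sequences (\cite{F}, XIII.5) gives the equivalent of
$b_n$. Finally \eqref{inverse} follows by inverting \eqref{conv} and summing. \qed

\medskip
The next proposition compares walks with different forces, path by path.

\begin{prop}\label{compar}
Let $0\leq m\leq n$ and $n\geq1$.

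(i) If $|f_j-f'_j|\leq MW_j$ for $0\leq j<n$, then $|S^f_m-S^{f'}_m|\leq M+2$.

(ii) Let $C_j=0$ for $j\leq0$ and $0\leq C_j-C_{j-1}\leq B/n$ for $j\leq n$, where
$1\leq B\leq n$. Then $0\leq S^{f+\md C}_m-S^f_m\leq C_m+\mathrm{const}\cdot B^\gamma$.
\end{prop}

Proof: Let $G$ be a nondecreasing sequence of even integers, zero for $j<0$, such that
$f'_j-f_j\leq\md G_j$ for $0\leq j<n$. We claim that $D=S^{f'}-S^f$ satisfies $D\leq G$ up
to time $n$. Suppose this holds up to time $j$. If $D_j<G_j$, then by parity
$D_{j+1}\leq D_j+2\leq G_{j+1}$. If $D_j=G_j$, then $\md D_j\geq\md G_j$. So the gap of
$S^{f'}$ is at least that of $S^f$, and $D_{j+1}\leq D_j$. This proves the claim.

The sequence $1_{j\geq0}$ has image $W_j$ under $\md$, for $j\geq0$. So (i) follows by
taking $G_j=2\lceil M/2\rceil1_{j\geq0}$. The lower bound in (ii) follows by taking $G=0$,
since $\md C\geq0$.

For the upper bound, let $e_j=2\lceil C_j/2\rceil-C_j\in[0,2[$. For $j\leq n$ we have
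$e_j-e_{j-k}\geq-\min(2,kB/n)$. Hence
$$-\md e_j\leq\sum_kw_k\min(2,kB/n)\leq\frac Bn\sum_{i\leq2n/B}W_i\lesssim(B/n)^\gamma.$$
Since $W_j\gtrsim n^{-\gamma}$ for $0\leq j\leq n$, we can take
$G_j=C_j+e_j+M1_{j\geq0}$ with an even integer $M\lesssim B^\gamma$. \qed

\begin{prop}\label{tail}
There exist $\lambda,v\in\,]0,1]$ with the following property. If $f=\md C$, where $C$
vanishes for $j\leq0$ and its increments are bounded by $v$ in absolute value up to time
$n$, then $E[e^{\lambda|x_j|}]\lesssim1$ for $j\leq n$. Moreover, for $f=0$,
$E[p(|x_j|)^{-r}]\lesssim1$ for all $j$ and every $r>0$.
\end{prop}

Proof: Since $x=\md(S^f-C)$, \eqref{inverse} gives
$$x_{j+1}=y_j+\eps_{j+1}-(C_{j+1}-C_j),\qquad y_j=\sum_k\beta_kx_{j+1-k}.$$
Suppose that $A,\lambda>0$ and $v\geq0$ satisfy
$$\zeta:=e^{\lambda v}\big(p(A)e^\lambda+(1-p(A))e^{-\lambda}\big)<1 .$$
Let $M_j=\max_{i\leq j}E[e^{\lambda x_i}]\geq1$. By Jensen's inequality,
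$E[e^{\lambda y_j}]\leq M_j$ and
$E[e^{\lambda y_j};x_j<A]\leq e^{\lambda A}M_j^{1-\beta_1}$. Separating the cases
$x_j\geq A$ and $x_j<A$, we obtain
$$E[e^{\lambda x_{j+1}}]\leq\zeta M_j+e^{\lambda(1+v+A)}M_j^{1-\beta_1}.$$
So $M_j$ stays bounded, and the same argument applies to $-x$. As $p(1)<\frac12$, we can
take $A=1$, then $\lambda$ small, then $v>0$ small.

The last assertion is clear if $p(\infty)>0$. If $p(\infty)=0$, every $\lambda$ is allowed
with $v=0$ and $A$ large, and $p(|x|)^{-1}\leq2e^{K|x|}$. \qed

\subsection{Reversing one step}

Here the force $f$ is arbitrary. If the step $\eps_t$ is reversed and the other steps are
kept, the gap at time $j\geq t$ becomes $x^t_j=x_j-2\eps_tW_{j-t}$. For $1\leq t\leq j$ we
put
$$\Lambda^t_j=\prod_{i=t}^{j-1}\frac{p(\eps_{i+1}x^t_i)}{p(\eps_{i+1}x_i)},\qquad
\Delta^t_j=|p(x^t_j)-p(x_j)|.$$
By (R),
\begin{equation}\label{Delta}
\Delta^t_j=2W_{j-t}\,q(x_j)\,e^{\vartheta}\quad\text{with }|\vartheta|\leq2KW_{j-t}.
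\end{equation}
The condition $H>0$ now enters through $\sum W_k^2<\infty$.

\begin{prop}\label{lr}
For every real $r$, $E[(\Lambda^t_j)^r\mid\mf_t]\lesssim1$. If $r\geq2$ and each
$\alpha_t$ is $\mf_t$-measurable, then
$$\Big\|\sum_{t=1}^j\alpha_t(\Lambda^t_j-1)\Big\|_r^2\lesssim
\sum_{i=1}^{j-1}\Big(\sum_{t=1}^i\|\alpha_t\|_rW_{i-t}\Big)^2 .$$
\end{prop}

Proof: The factor $L^t_i=\Lambda^t_{i+1}/\Lambda^t_i$ has conditional mean $1$ given
$\mf_i$, and $|\log L^t_i|\leq2KW_{i-t}$. By Taylor's formula,
$E[(L^t_i)^r\mid\mf_i]\leq1+\text{const}\cdot W_{i-t}^2$, which gives the first bound.

The sum in the second bound is the value at time $j$ of a martingale. Its increment
between $i$ and $i+1$ is $\sum_{t\leq i}\alpha_t\Lambda^t_i(L^t_i-1)$, whose $L^r$ norm is
$\lesssim\sum_{t\leq i}\|\alpha_t\|_rW_{i-t}$. We conclude by the inequalities of
Burkholder and Minkowski. \qed

\medskip
We fix a time $m$, and define the influence of step $j+1\leq m$ by
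$$u_j=\tfrac12\big(E[S^f_m\mid\mf_j,\eps_{j+1}=1]-E[S^f_m\mid\mf_j,\eps_{j+1}=-1]\big).$$
The influences satisfy an exact equation of renewal type.

\begin{prop}\label{flip}
We have $0\leq u_j\leq1$ and, for $1\leq t\leq m$,
\begin{equation}\label{ident}
u_{t-1}+\sum_{j=t}^{m-1}E[\Lambda^t_j\Delta^t_ju_j\mid\mf_t]=1 .
\end{equation}
\end{prop}

Proof: Run the two continuations in the definition of $u_j$ with the same variables $U_i$.
Their difference $D$ is $0$ up to time $j$, and $2$ at time $j+1$. Suppose it lies in
$\{0,2\}$ up to time $i$. If $D_i=0$, then $\md D_i\leq0$ and $D$ cannot decrease. If
$D_i=2$, then $\md D_i\geq0$ and $D$ cannot increase. So $D$ stays in $\{0,2\}$, and
$0\leq u_j\leq1$.

Reversing $\eps_t$ changes $S^f_m$ into $S^f_m-2\eps_t$, and multiplies the conditional law
of the later steps by $\Lambda^t_m$. Therefore
\begin{align*}
2\eps_tu_{t-1}&=E[S^f_m\mid\mf_t]-E[\Lambda^t_m(S^f_m-2\eps_t)\mid\mf_t]\\
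&=2\eps_t-E[(\Lambda^t_m-1)S^f_m\mid\mf_t].
\end{align*}
Between $j$ and $j+1$, the martingale $E[S^f_m\mid\mf_j]$ has increment
$u_j(\eps_{j+1}-E[\eps_{j+1}\mid\mf_j])$. Its conditional covariance with the increment of
$\Lambda^t$ is
$$\Lambda^t_ju_j\cdot2\big(p(x^t_j)-p(x_j)\big)=2\eps_t\Lambda^t_j\Delta^t_ju_j.$$
Summing over $j$ gives \eqref{ident}. \qed

\subsection{The response to a slow force}

If the walk could be shifted by a real sequence $C$, this shift would exactly absorb the
force $\md C$. The lattice forbids it. The following estimate shows that the shift
nevertheless takes place, up to a smaller error.

\begin{prop}\label{screen}
There exists $\delta\in\,]0,1-\gamma]$ such that the following holds. Let
$1\leq B\leq vn$. Let $C_j=0$ for $j\leq0$ and $|C_j-C_{j-1}|\leq B/n$ for $j\leq n$. Then,
for $r\geq1$ and $1\leq m\leq n$,
$$E\big[\,|S^{\md C}_m-S_m-C_m|^r\big]\lesssim B^{r-\delta}.$$
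\end{prop}

Proof: Write $C=C^+-C^-$, where the increments of $C^\pm$ are the positive and negative
parts of those of $C$. Let $C'$ be one of $C^+$ and $C^-$, with increments $c_t\geq0$. Put
$f^s=\md(-C^-+sC')$ for $0\leq s\leq1$. Proposition \ref{tail} applies to all these forces.
For the moment we fix $s$. The quantities $x_j,u_j,\Lambda^t_j,\Delta^t_j$ refer to $f^s$,
and $q_j=q(x_j)$.

\smallskip
\emph{Step 1: the derivative of the mean.} The probability of a path is
$\prod_jp(\eps_{j+1}x_j)$. Differentiating it and using \eqref{conv}, we find
$$\frac d{ds}E[S^{f^s}_m]=\sum_{j=1}^{m-1}E[q_ju_j]\sum_{t=1}^j2c_tW_{j-t}.$$
We multiply \eqref{ident} by $c_t$, take expectations, sum over $t\leq m$, and subtract.
This gives
\begin{equation}\label{deriv}
\Big|\frac d{ds}E[S^{f^s}_m]-C'_m\Big|\leq\frac Bn
\Big(\sum_{j=0}^{m-1}E[u_j]+\sum_{j=1}^{m-1}E[q_ju_jV_j]\Big),
\end{equation}
where
$$V_j=\Big|\sum_{t=1}^j\frac{nc_t}B\Big(\frac{\Lambda^t_j\Delta^t_j}{q_j}-2W_{j-t}\Big)\Big|.$$
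By \eqref{Delta}, the bracket is $2W_{j-t}(\Lambda^t_j-1)+O(W_{j-t}^2\Lambda^t_j)$. Also
$\sum_{k\geq0}W_{d+k}W_k\lesssim d^{1-2\gamma}$ for $d\geq1$. Let
$\nu=\frac14\min(H,1-\gamma)$. Proposition \ref{lr} gives, for every $r$,
\begin{equation}\label{V}
\|V_j\|_r\lesssim1+\Big(\sum_{d=1}^nd^{2-4\gamma}\Big)^{1/2}\lesssim n^{1-\gamma-2\nu}.
\end{equation}

\smallskip
\emph{Step 2: the total influence.} Let $Z_j\geq0$ be variables with
$\|Z_j\|_r\lesssim1$ for every $r$. We claim that
\begin{equation}\label{total}
\sum_{j=1}^{m-1}E[q_ju_jZ_j]\lesssim n^{\gamma+\nu}.
\end{equation}
Indeed $\Delta^1_j\gtrsim n^{-\gamma}q_j$, and all the terms of \eqref{ident} are
nonnegative. Taking $t=1$ gives $\sum_jE[\Lambda^1_jq_ju_j]\lesssim n^\gamma$. This bounds
the contribution of the events $\{Z_j\leq n^\nu\Lambda^1_j\}$. Their complements have
probability $\lesssim n^{-2}$, because $Z_j/\Lambda^1_j$ has bounded moments of all orders.
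As $q_ju_j$ is bounded, the Cauchy--Schwarz inequality shows that these complements
contribute $\lesssim1$ in total. This proves \eqref{total}.

By \eqref{V} and \eqref{total}, the second sum in \eqref{deriv} is $\lesssim n^{1-\nu}$.
For the first sum we use $u_j\leq n^\nu q_ju_j+1_{\{q_j<n^{-\nu}\}}$. Since
$q(x)\geq q(0)e^{-K|x|}$, Proposition \ref{tail} gives
$P(q_j<n^{-\nu})\lesssim n^{-\nu\lambda/K}$. So the first sum is
$\lesssim n^{\gamma+2\nu}+n^{1-\nu\lambda/K}$. With $\delta=\nu\min(1,\lambda/K)$, the
right-hand side of \eqref{deriv} is $\lesssim Bn^{-\delta}\leq B^{1-\delta}$.

\smallskip
\emph{Step 3: from the mean to the paths.} Let $T=S^{f^1}_m-S^{f^0}_m-C'_m$. Integrating in
$s$ gives $|E[T]|\lesssim B^{1-\delta}$. By Proposition \ref{compar} (ii),
$-B\leq T\leq\text{const}\cdot B^\gamma$. Hence
$$E[|T|]=2E[\max(T,0)]-E[T]\lesssim B^{1-\delta},$$
and so $E[|T|^r]\lesssim B^{r-\delta}$. Finally, $S^{\md C}_m-S_m-C_m$ is the difference of
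the variables $T$ attached to $C'=C^+$ and to $C'=C^-$. \qed

\section{The scaling limit}

\subsection{The cumulated gap}

From now on $x_n$ is the gap of the walk $S$ without force, and $X_n=\sum_{i\leq n}x_i$. For
$t\geq0$, let $S^{(t)}$ be the walk without force built from $U_{t+1},U_{t+2},\dots$, and let
$x^{(t)}$ and $X^{(t)}$ be its gap and cumulated gap.

We fix $r\geq2/H$. For $a\in[\frac12,1]$, we say that $(H_a)$ holds if
$$\|X_{t+n}-X_t\|_r\lesssim n^a\qquad(t\in\Z,\ n\geq1).$$
By Proposition \ref{tail}, $(H_1)$ holds. The next proposition says that the past has a
negligible effect on the increments of $X$.

\begin{prop}\label{forget}
There exists $\theta>0$, which depends on $r$ but not on $a$, such that $(H_a)$ implies
\begin{align}
\|S_{t+n}-S_t\|_r&\lesssim n^{a+\gamma-1}\qquad(t\in\Z,\ n\geq1),\label{holder}\\
\|X_{t+n}-X_t-X^{(t)}_n\|_r&\lesssim n^{a-\theta}\qquad\quad(t\geq0,\ n\geq1).\label{add}
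\end{align}
\end{prop}

Proof: Put $\alpha=a+\gamma-1\in[H,\gamma]$. By \eqref{inverse},
\begin{equation}\label{repr}
S_{t+n}-S_t=\sum_k\beta_k\big(X_{t+n}-X_{t+n-k}-X_t+X_{t-k}\big).
\end{equation}
The bracket has norm $\lesssim\min(k,n)^a$. Summation by parts gives
$$\sum_k\beta_k\min(k,n)^a\lesssim\sum_{i<n}(i+1)^{a-1}b_i\lesssim n^\alpha,$$
which proves \eqref{holder}.

Now fix $t\geq0$. Let $Z$ be the sequence vanishing for $i\leq0$ such that
$\md Z_i=x_i1_{i\leq t}$. It coincides with $S$ up to time $t$, and then continues with zero
gap. The same computation shows that $Z$ satisfies \eqref{holder}. Since $\alpha r>1$, dyadic
chaining shows that the oscillation of $S$, or of $Z$, on any interval of length $d\geq1$ has
$L^r$ norm $\lesssim d^\alpha$.

\smallskip
\emph{Step 1: the past as a force.} Define
$$Y_j=S_{t+\min(j,0)}-S_t,\qquad C_j=Z_{t+\max(j,0)}-S_t,\qquad f_j=\sum_kw_kY_{j-k}.$$
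These are functions of $U_1,\dots,U_t$. The sequence $S'_j=S_{t+\max(j,0)}-S_t$ is the walk
with force $f$ built from $U_{t+1},U_{t+2},\dots$, and its gap is $x_{t+j}$. Since
$\md Z_{t+j}=0$, we also have $f_j=\md C_j$ for $j\geq1$.

By \eqref{inverse}, $C_j-C_{j-1}=-\sum_{k\geq j}\beta_kx_{t+j-k}$ for $j\geq1$. Hence, by
Proposition \ref{tail},
\begin{equation}\label{crude}
\|C_j-C_{j-1}\|_s\lesssim j^{\gamma-1}\quad\text{for every }s\geq1 .
\end{equation}
We also have
\begin{equation}\label{fsize}
\|f_j\|_r\lesssim j^{\alpha-\gamma}\qquad(j\geq1).
\end{equation}
If $\alpha<\gamma$, this follows from $\|f_j\|_r\lesssim\sum_{k>j}w_kk^\alpha$. If
$\alpha=\gamma$, it follows from \eqref{conv} and \eqref{crude}.

\smallskip
\emph{Step 2: smoothing the force.} Let $\eta=\delta H/(2r)$ and
$l=\lceil n^{1-\eta}\rceil$. Put
$$\bar C_j=\frac1l\sum_{d=0}^{l-1}C_{j-d},\qquad
\bar f_j=\md\bar C_j=\frac1l\sum_{i=\max(1,j-l+1)}^jf_i,\qquad
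M=\max_{0\leq j<n}\frac{|f_j-\bar f_j|}{W_j}.$$
Let $O_{s,k}$ be the oscillation of $Y$ on $[s-k,s+2l-k]$. It vanishes for $k\leq s$, and
$\|O_{s,k}\|_r\lesssim l^\alpha$.

Take first $s\in\{l,2l,\dots\}$ and $s+l\leq j\leq s+2l$. Then $W_j\gtrsim W_s$, so
$$\frac{|f_j-\bar f_j|}{W_j}\lesssim\frac1{W_s}\sum_{k>s}w_kO_{s,k}.$$
The right-hand side does not depend on $j$, and its norm is $\lesssim l^\alpha$. At most
$n/l$ values of $s$ are needed to cover $2l\leq j<n$.

Take next $0\leq j\leq2l$. We have $|f_j-f_{2l}|\leq\sum_{k>j}w_kO_{0,k}$, and
$O_{0,k}\leq O_{0,2l}$ for $k\leq2l$. Hence
$$\frac{|f_j|}{W_j}\leq M_0:=O_{0,2l}+\frac1{W_{2l}}\Big(|f_{2l}|+\sum_{k>2l}w_kO_{0,k}\Big).$$
By \eqref{fsize}, $\|M_0\|_r\lesssim l^\alpha$. In the same range,
$|\bar f_j|\leq M_0\,l^{-1}\sum_{i=1}^jW_i\lesssim M_0W_j$.

Bounding the $r$-th power of the maximum by a sum, and using $\alpha-1/r\geq H/2$, we get
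\begin{equation}\label{Mbound}
\|M\|_r\lesssim(n/l)^{1/r}l^\alpha\lesssim n^{\alpha-\eta H/2}.
\end{equation}

\smallskip
\emph{Step 3: absorbing the force.} Let $\bar S$ be the walk with force $\bar f$ built from
$U_{t+1},U_{t+2},\dots$. For $1\leq m\leq n$, write
$$R_m:=S'_m-S^{(t)}_m-C_m=(S'_m-\bar S_m)+(\bar S_m-S^{(t)}_m-\bar C_m)+(\bar C_m-C_m).$$
The first term is at most $M+2$ in absolute value, by Proposition \ref{compar} (i). The
third has norm $\lesssim l^\alpha$.

For the second term, let $B=1+2(n/l)\max_{j\leq n}|C_j|$. The increments of $\bar C$ are
bounded by $B/n$ up to time $n$, and $\|B\|_r\lesssim n^{\alpha+\eta}$. On $\{B\leq vn\}$ we
apply Proposition \ref{screen}, conditionally on $U_1,\dots,U_t$. On $\{B>vn\}$ the term is
at most $2n+B\lesssim B$. By \eqref{crude}, $\|B\|_s\lesssim n^{\gamma+\eta}$ for every $s$.
Since $\gamma+\eta<1$, this gives $E[B^r;B>vn]\lesssim1$. So the second term has norm
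$$\lesssim1+n^{(\alpha+\eta)(1-\delta/r)}\lesssim n^{\alpha-\eta}.$$
Together with \eqref{Mbound}, this yields $\|R_m\|_r\lesssim n^{\alpha-\theta}$ with
$\theta=\eta H/2$.

Finally, set $R_j=0$ for $j\leq0$. Then $x_{t+j}-x^{(t)}_j=\md R_j$ for $j\geq1$. Summing
\eqref{conv},
$$X_{t+n}-X_t-X^{(t)}_n=\sum_{j=1}^nW_{n-j}R_j .$$
Its norm is $\lesssim n^{1-\gamma}n^{\alpha-\theta}=n^{a-\theta}$. \qed

\medskip
The estimate \eqref{add} improves $(H_a)$, and can therefore be iterated.

\begin{prop}\label{bm}
The bound $(H_{1/2})$ holds for every $r$, and $\sigma^2=\lim E[X_n^2]/n$ exists. For every
sequence of integers $m_N\geq0$, the process
$(X_{m_N+[Nt]}-X_{m_N})/\sqrt N$, $t\geq0$, converges weakly to $\sigma$ times a standard
Brownian motion.
\end{prop}

Proof: Assume $(H_a)$. For $t\geq0$, \eqref{add} gives
\begin{equation}\label{blocks}
\Big\|X_{t+kn}-X_t-\sum_{i=0}^{k-1}X^{(t+in)}_n\Big\|_r\lesssim kn^{a-\theta}.
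\end{equation}
The variables $X^{(t+in)}_n$ use disjoint blocks of the $U_j$, so they are independent. They
have the law of $X_n$, which is symmetric. Their sum thus has norm $\lesssim\sqrt k\,n^a$.

Given $N$, take $n=\lceil N^{1/(1+2\theta)}\rceil$ and $k=[N/n]\leq n^{2\theta}$. Bounding the
incomplete last block by $(H_a)$, we get $\|X_{t+N}-X_t\|_r\lesssim n^{a+\theta}$. Negative
values of $t$ reduce to $t=0$. So $(H_{a'})$ holds with
$$a'-\tfrac12=\frac{a-\frac12}{1+2\theta}.$$
Let $\tau=\theta/2$. Starting from $a=1$, we reach in finitely many steps an exponent
$a\leq\frac12+\frac\tau4$. The right-hand side of \eqref{blocks} is then
$\lesssim kn^{1/2-\tau}$.

Let $s(n)=\|X_n\|_2/\sqrt n$. By \eqref{blocks},
$|s(kn)-s(n)|\lesssim\sqrt k\,n^{-\tau}$. Taking $k=2$ shows that $s(2^in)$ has a limit
$s_\infty(n)$ as $i\to\infty$, and that $|s(n)-s_\infty(n)|\lesssim n^{-\tau}$. Taking $k$
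fixed and $n=2^i$ shows that $s_\infty(k)=s_\infty(1)$. Hence $s(n)$ converges to
$\sigma:=s_\infty(1)$.

Now use blocks of length $n=\lceil N^{1/(1+\tau)}\rceil$. A time interval of length $O(N)$
contains $k=O(n^\tau)$ blocks. The error in \eqref{blocks} and the incomplete blocks have norm
$O(n^a)=o(\sqrt N)$. Since $r>4$, we also have $k\|X_n\|_r^r=o(N^{r/2})$. Rosenthal's
inequality then gives $(H_{1/2})$, and Lyapunov's central limit theorem gives the convergence
of the finite-dimensional distributions. Tightness follows from $(H_{1/2})$ by Kolmogorov's
criterion. As $r$ can be taken arbitrarily large, $(H_{1/2})$ holds for every $r$. \qed

\medskip
In particular, by \eqref{holder}, for every $r$,
\begin{equation}\label{sharp}
\|S_{t+n}-S_t\|_r\lesssim n^H\qquad(t\in\Z,\ n\geq1).
\end{equation}
Nothing so far excludes $\sigma=0$, that is, a walk pinned by the lattice. We rule this out by
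reversing one step again.

\begin{prop}\label{smooth}
Let $m\geq0$, $n\geq1$, $T=S_{m+n}-S_m$ and $\pi(k)=P(T=k)$. For every $J\subset\Z$,
$$\sum_{k\in J}|\pi(k)-\pi(k-2)|\lesssim
n^{-H}\Big(\sum_{k\in J}\big(\pi(k)+\pi(k-2)\big)\Big)^{1/2}.$$
In particular $\max_k\pi(k)\lesssim n^{-H}$.
\end{prop}

Proof: For $m<t\leq m+n$ put
$$\alpha_t=1_{\{\eps_t=1\}}\frac{p(-x_{t-1})}{p(x_{t-1})},\qquad
Q=\sum_{t=m+1}^{m+n}\alpha_t\Lambda^t_{m+n}.$$
Reversing step $t$ is a bijection from the paths with $\eps_t=1$ and $T=k$ onto those with
$\eps_t=-1$ and $T=k-2$. It multiplies probabilities by $\alpha_t\Lambda^t_{m+n}$. The number
of negative steps between $m$ and $m+n$ is $(n-T)/2$. Summing over $t$, we therefore get
$E[(n-T)/2;\,T=k-2]=E[Q;\,T=k]$, that is,
\begin{equation}\label{score}
\tfrac n2\big(\pi(k-2)-\pi(k)\big)=E\big[Q-\tfrac n2;\,T=k\big]+\tfrac12E[T;\,T=k-2].
\end{equation}
By Proposition \ref{tail}, $\|\alpha_t\|_2\lesssim1$. Proposition \ref{lr} then gives
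$$\Big\|Q-\sum_t\alpha_t\Big\|_2\lesssim n^{3/2-\gamma}=n^{1-H}.$$
The variables $\alpha_t-1_{\{\eps_t=-1\}}$ are martingale differences, so
$\|\sum\alpha_t-(n-T)/2\|_2\lesssim\sqrt n$. With \eqref{sharp}, we obtain
$\|Q-\frac n2\|_2\lesssim n^{1-H}$ and $\|T\|_2\lesssim n^{1-H}$. It remains to sum
\eqref{score} in absolute value over $J$, and to apply the Cauchy--Schwarz inequality. The last
assertion follows from the case $J=\Z$. \qed

\subsection{Statement and proof of the result}

\begin{theo}
Let $0<H<\frac12$, and let $S$ be the attracted walk with any memory satisfying (M) and any
response satisfying (R). Then $\sigma>0$. If $m_N/N\to\infty$, then
$$\frac{S_{m_N+[Nt]}-S_{m_N}}{N^H}\ \Longrightarrow\ \sigma_HB_H(t)$$
weakly in $D[0,1]$, and all moments of the marginals converge. Here
$$\sigma_H=\frac{\sigma}{\kappa\,\Gamma(\frac12-H)\sqrt{\Gamma(2H+1)\sin\pi H}}.$$
Moreover $S_{[Nt]}/N^H$ converges weakly to the Riemann--Liouville process
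$\sigma b\int_0^t(t-y)^{H-1/2}\,d\mathcal B(y)$, where $\mathcal B$ is a standard Brownian
motion.
\end{theo}

Proof: Tightness and uniform integrability follow from \eqref{sharp}. So we only have to
identify the finite-dimensional distributions.

Let $\xi_N(t)=(X_{m_N+[Nt]}-X_{m_N})/\sqrt N$ for $t\in\R$. For a fixed integer $A$, apply
Proposition \ref{bm} from the time $m_N-AN$, which is positive for large $N$. This shows that
$\xi_N$ converges on $[-A,1]$ to $\sigma\mathcal B$, with $\mathcal B$ a two-sided Brownian
motion. Let $\nu_N$ be the measure giving mass $N^{1-\gamma}\beta_k$ to the point $k/N$. Then
\eqref{repr} reads
$$\frac{S_{m_N+[Nt]}-S_{m_N}}{N^H}=
\int\big(\xi_N(t)-\xi_N(t-s)-\xi_N(0)+\xi_N(-s)\big)\,\nu_N(ds).$$
By Proposition \ref{inv}, $\nu_N(]s,\infty[)\to bs^{\gamma-1}$ for every $s>0$. So the integrals
over $[1/A,A]$ converge in law, jointly for finitely many $t$.

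By $(H_{1/2})$, the integrand has $L^2$ norm $\lesssim\min(\sqrt s,1)$ on the support of
$\nu_N$. The rest of the integral thus has norm $\lesssim A^{-H}+A^{\gamma-1}$, uniformly in
$N$. Letting $A\to\infty$, we find the limit
$$\sigma b(1-\gamma)\int_0^\infty\big(\mathcal B(t)-\mathcal B(t-s)-\mathcal B(0)+\mathcal B(-s)\big)
s^{\gamma-2}\,ds.$$
By the stochastic Fubini theorem, it equals
$$\sigma b\int_\R\big((t-y)_+^{H-1/2}-(-y)_+^{H-1/2}\big)\,d\mathcal B(y).$$
This integral is the representation of Mandelbrot and Van Ness \cite{MVN}. It is a fractional
Brownian motion with variance $\Gamma(\gamma)^2/(\Gamma(2H+1)\sin\pi H)$ at time $1$, which
gives the value of $\sigma_H$. For $m_N=0$ the argument is the same, with $\xi_N$ and
$\mathcal B$ equal to $0$ on the negative half-line.

Finally, Proposition \ref{smooth} gives $P(|S_{m_N+N}-S_{m_N}|\leq hN^H)\lesssim h+N^{-H}$ for
every $h>0$. So the limit has no atom at $0$, and $\sigma>0$. \qed

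\medskip
The convergence also holds at the scale of a single site. Deducing this from the smoothness of
the law is a classical device; see \cite{RR}.

\begin{theo}
Under the same assumptions, let $m_N/N\to\infty$, and let $g$ be the standard Gaussian density.
Then
$$\sup_{k\equiv N\ (\mathrm{mod}\ 2)}\Big|\sigma_HN^H\,P(S_{m_N+N}-S_{m_N}=k)
-2g\Big(\frac k{\sigma_HN^H}\Big)\Big|\longrightarrow0 .$$
\end{theo}

Proof: Let $\pi$ be the law of $S_{m_N+N}-S_{m_N}$, and fix $h>0$. Apply Proposition
\ref{smooth} with $J=[k,k+hN^H]\cap\Z$. For large $N$, and every $k'\in J$ with the parity of
$k$, it gives $N^H|\pi(k')-\pi(k)|\lesssim\sqrt h$. There are $\frac12hN^H+O(1)$ such points
$k'$. Hence, uniformly in $k\equiv N\pmod 2$,
$$N^H\pi(k)=\frac2h\,\pi(J)+O(\sqrt h)+o(1).$$
By Theorem 1, the distribution functions converge uniformly. So, uniformly in $k$,
$$\pi(J)=\frac h{\sigma_H}\,g\Big(\frac k{\sigma_HN^H}\Big)+O(h^2)+o(1).$$
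We let $N\to\infty$, and then $h\to0$. \qed

\begin{cor}
There exists a walk $(S_n)_{n\in\Z}$ with $S_0=0$ and stationary steps $\pm1$ which obeys
\eqref{rule}, and such that $S_{[Nt]}/N^H\Rightarrow\sigma_HB_H(t)$. The moments converge, and
the local limit theorem holds for $S_N$.
\end{cor}

Proof: Let $P_m$ be the law of $(\eps_{m+i})_{i\in\Z}$ on the compact space $\{-1,0,1\}^\Z$,
where $\eps_i=0$ for $i\leq0$. Let $P_*$ be a limit point of $(P_1+\dots+P_M)/M$. It is
stationary, it is carried by $\{-1,1\}^\Z$, and it satisfies \eqref{sharp}.

Truncate the series $x_n=\sum_kw_k(S_n-S_{n-k})$ at $k=L$. By \eqref{sharp}, the error in $L^2$
is $\lesssim L^{-1/2}$, under $P_*$ and under every $P_m$. Let $\phi$ be a function of finitely
many steps up to time $n$. Since $p$ is Lipschitz, the relation
$E[\phi\,(1_{\{\eps_{n+1}=1\}}-p(x_n))]=0$ passes to the limit. This is \eqref{rule}.

The $P_*$-expectation of a function of $\eps_1,\dots,\eps_N$ lies between the infimum and the
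supremum of its $P_m$-expectations over $m\geq N^2$. Theorems 1 and 2 hold for every sequence
$m_N\geq N^2$, so they hold under $P_*$. \qed

\medskip
Remark: For the stationary walk, $E[S_n^2]/n\to0$. This is \eqref{comp} in the sense of
Ces\`aro, and it holds for every response. We do not prove that the stationary version is
unique. We expect that the log-convexity in (M) can be removed; it is used only through the
positivity of the $\beta_k$.

\section{Practical aspects}

A direct simulation of \eqref{rule} stores the whole past. This can be avoided when the memory
is a mixture of geometric laws, that is, when $W_k=\int_0^1z^k\mu(dz)$ for a probability $\mu$.
In that case
$$x_n=\int y_n(z)\,\mu(dz),\qquad y_0(z)=0,\qquad y_{n+1}(z)=zy_n(z)+\eps_{n+1}.$$
If $\mu$ is replaced by a measure with finitely many atoms, we need one real number per atom.
This use of exponentials goes back, for the fractional Brownian motion, to Carmona and Coutin
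\cite{CC}. The quadrature below is standard.

\begin{prop}
For $N\geq2$ and $0<h<\frac12$, there is a probability $\tilde\mu$ with $O(\log^2(N/h))$ atoms
such that the laws of the first $N$ steps of the walks driven by $\mu$ and by $\tilde\mu$ are
within $h$ in total variation.
\end{prop}

Proof: On each interval $[1-2^{-i},1-2^{-i-1}[$, $0\leq i<L$, replace $\mu$ by its Gauss
quadrature with at most $d$ nodes. This is a positive measure on the closed interval, with the
same moments of order less than $2d$. Move the mass of $[1-2^{-L},1]$ to the point $1$.

The disc centered at the middle of the $i$-th interval, with radius three times its
half-length, lies in the unit disc. By Cauchy's estimates, $z^k$ differs on this interval from
a polynomial of degree less than $2d$ by at most $\frac32\,9^{-d}$. Hence
$|W_k-\tilde W_k|\leq3\cdot9^{-d}+N2^{-L}$ for $k\leq N$.

Couple the two walks until their first disagreement. The total variation distance is at most
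$\|q\|_\infty N^2(3\cdot9^{-d}+N2^{-L})$. It suffices to take $d$ and $L$ of order $\log(N/h)$.
\qed

\medskip
Each step then costs one uniform variable and $O(\log^2(N/h))$ operations, and the memory is of
the same order. There is only one walk to run, whereas \cite{Enr} needs a number of walks
tending to infinity. The price is that we have no closed formula for $\sigma$. It has to be
estimated once, from $E[X_n^2]/n$, which converges at a polynomial rate by the proof of
Proposition \ref{bm}.

\end{document}
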